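# The Complexity of Positive Basis Enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive basis of $\mathbb R^d$ is an inclusion-minimal set of vectors whose convex hull has the origin in its interior. Listing the positive bases contained in a given set is one of the geometric generation problems studied by Boros, Elbassioni, Gurvich and Khachiyan [IPCO 2004], and is also known as generating *bodies*. They proved that it contains the hypergraph transversal problem, and that the special case of minimal strongly connected subgraphs is solvable in incremental polynomial time. Whether the general problem is NP-hard was left open.

We show that it is NP-complete to decide whether a list of positive bases can be extended. Hence there is no output-polynomial algorithm unless $\mathsf P=\mathsf{NP}$. Under the Exponential Time Hypothesis, $n$ vectors require $2^{\Omega(n)}$ time even when they contain only $O(n)$ positive bases. We also classify the problem by the number and magnitude of the nonzero entries of each vector. It is hard for three entries from $\{\pm1\}$ and for two entries from $\{\pm1,\pm2\}$, while two entries from $\{\pm1\}$ allow incremental polynomial time.

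## 1 Introduction

A set of vectors *positively spans* $\mathbb R^d$ if every vector is a nonnegative combination of its members. The inclusion-minimal sets with this property are the *positive bases*, whose theory goes back to Davis [6]. They provide search directions in derivative-free optimization [5] and describe irredundant grasps of a rigid object [15]. By polarity, the positive bases contained in a set $A$ are also the minimal subsystems of $\{\langle a,y\rangle\le 1: a\in A\}$ that define a bounded region.

Finding one positive basis in $A$ is easy: delete vectors as long as the remaining ones positively span. Finding all of them is a different matter. Linear bases can be listed by exchanging one vector at a time, but a positive basis may have any size between $d+1$ and $2d$, and replacing one of its vectors may require many others.

Boros, Elbassioni, Gurvich and Khachiyan [2, 12] studied this task together with several related generation problems; see also [3, 11]. In that literature a positive basis is called a *body*, and a minimal set whose convex hull merely contains the origin is called a *simplex*. Listing simplices is the vertex enumeration problem for polytopes. It was shown in [2] that generating the maximal subsets that do *not* positively span is NP-hard. For bodies, [2] gives two results. When the vectors are incidence vectors of the arcs of a digraph, the bodies are its minimal strongly connected spanning subgraphs, and these can be listed in incremental polynomial time. For arbitrary vectors, the problem contains the enumeration of the minimal transversals of a hypergraph.

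To our knowledge, the reduction from transversals has remained the strongest evidence of hardness. Together with a recent theorem of Kobayashi, Kurita and Wasa [13], it excludes output-polynomial algorithms under the Exponential Time Hypothesis (ETH). However, minimal transversals can be listed in incremental quasi-polynomial time [7]. That reduction therefore gives at most a quasi-polynomial lower bound, and it cannot give NP-hardness unless all of NP is solvable in quasi-polynomial time.

We prove that generating bodies is NP-hard, and that under ETH exhaustive search is optimal up to the constant in the exponent. We also extend the tractable case from digraphs to bidirected graphs, and show that this is the limit of tractability in terms of sparsity and entry size.

### 1.1 Enumeration, counting, and assessment

Throughout, $A\subset\mathbb Q^d$ is a set of $n$ nonzero vectors, $\|A\|$ is its encoding length, and $N$ is the number of positive bases contained in $A$. Since $N$ may be exponential in $n$, running times are measured in both the input and the output [10]. An algorithm is *output-polynomial* if it lists all solutions and halts in time $\mathrm{poly}(\|A\|+N)$. It runs in *incremental polynomial time* if, after $k$ solutions, it finds a further one or halts in time $\mathrm{poly}(\|A\|+k)$.

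We also consider two numerical questions. *Counting* asks for $N$. *Assessment* asks whether $N>z$, where the threshold $z$ is given in unary.

For fixed positive integers $s$ and $\Delta$, let $\mathcal V(s,\Delta)$ be the class of inputs in which every vector is integral and has at most $s$ nonzero entries, each of absolute value at most $\Delta$. Table 1 gives the complexity of each problem on each class.

| Problem | $s=1$ | $s=2,\ \Delta=1$ | $s=2,\ \Delta\ge2$ | $s\ge3$ |
|---|---|---|---|---|
| Another positive basis | P | P | NP-complete | NP-complete |
| Assessment | P | P | NP-complete | NP-complete |
| Counting | polynomial | #P-complete | #P-complete | #P-complete |
| Enumeration | IncP | IncP | no OP | no OP |

*Table 1. IncP stands for incremental polynomial time. "No OP" means that an output-polynomial algorithm would imply $\mathsf P=\mathsf{NP}$. The column $s=1$ is immediate, since a positive basis then consists of one vector from each coordinate half-axis.*

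### 1.2 Problem definitions and results

**Problem 1 (Positive Basis Enumeration).** Given $A$, list all positive bases of $\mathbb R^d$ contained in $A$.

Both our lower bounds and our algorithm are obtained through the following decision problem.

**Problem 2 (Another Positive Basis).** Given $A$ and a family $\mathcal Z$ of positive bases contained in $A$, decide whether $A$ contains a positive basis outside $\mathcal Z$.

Our main result is proved in Section 3.

**Theorem 1.** *Another Positive Basis is NP-complete, even on $\mathcal V(3,1)$ and with $|\mathcal Z|=O(n)$.*

It follows from a stronger fact: positive bases can represent the minimal true sets of any monotone circuit.

**Theorem 2.** *From a monotone circuit of size $L$ with input set $I$, one can construct in polynomial time a set $A=F\,\dot\cup\,\{e_i:i\in I\}$ in $\mathcal V(3,1)$, with $n,d=O(L)$, whose positive bases are exactly the sets $F\cup\{e_i:i\in Y\}$ for the minimal true sets $Y$ of the circuit.*

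This simulation uses three nonzero entries for each conjunction. In Section 4, a different construction reduces this to two at the price of allowing the entries $\pm2$.

**Theorem 3.** *Another Positive Basis is NP-complete on $\mathcal V(2,2)$, even with $|\mathcal Z|=O(n)$.*

Call a vector *bidirected* if it has one nonzero entry, or two nonzero entries of equal absolute value. In Section 5 we prove the following extension of the result of [2] on strongly connected subgraphs.

**Theorem 4.** *For bidirected vectors, Another Positive Basis is solvable in polynomial time, and a new positive basis can be found in polynomial time whenever one exists.*

All vectors allowed in $\mathcal V(1,\Delta)$ and $\mathcal V(2,1)$ are bidirected. Every other class $\mathcal V(s,\Delta)$ contains $\mathcal V(3,1)$ or $\mathcal V(2,2)$; we call these classes *hard*.

**Corollary 5.** *Positive Basis Enumeration is solvable in incremental polynomial time on $\mathcal V(1,\Delta)$ and $\mathcal V(2,1)$. On every hard class, it has no output-polynomial algorithm unless $\mathsf P=\mathsf{NP}$.*

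Both reductions have linear size and preserve the number of solutions up to a known additive term. This gives two further consequences.

**Corollary 6.** *Under ETH there is a constant $\delta>0$ such that, on no hard class, Positive Basis Enumeration is solvable in time $2^{\delta n}\,\mathrm{poly}(\|A\|+N)$.*

**Corollary 7.** *On every hard class, assessment is NP-complete even for $z=O(n)$, and counting is #P-complete under Turing reductions.*

### 1.3 Positive Basis Enumeration is at least as hard as Another Positive Basis

We use the standard clocking argument [14], in a form that also covers exponential running times.

**Proposition 8.** *Suppose that Positive Basis Enumeration is solvable on some class in at most $2^{\delta n}(\|A\|+N)^c$ steps, for constants $\delta\ge0$ and $c\ge1$. Then Another Positive Basis is solvable on that class in time $2^{\delta n}\,\mathrm{poly}(\|A\|+|\mathcal Z|)$.*

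*Proof.* Give the algorithm a budget of $2^{\delta n}(\|A\|+|\mathcal Z|)^c$ steps. If it halts, compare its output with $\mathcal Z$. If it exceeds the budget, then $N>|\mathcal Z|$ and the answer is yes. ∎

## 2 Preliminaries

We name coordinates by arbitrary objects and write $e_u$ for the unit vector of coordinate $u$. The set of nonnegative combinations of $X$ is $\operatorname{pos}(X)$. From now on, $X$ is *spanning* if $\operatorname{pos}(X)=\mathbb R^d$.

By Farkas' lemma, $X$ fails to be spanning if and only if some $y\ne0$ satisfies $\langle y,x\rangle\ge0$ for all $x\in X$. Linear programming decides in polynomial time whether $X$ is spanning. With $|X|+1$ such tests we can decide whether $X$ is a positive basis, or extract a positive basis from a spanning $X$. Thus Another Positive Basis and assessment are in NP, and counting is in #P.

A vector of $A$ is *forced* if it belongs to every spanning subset of $A$. A spanning set has both a positive and a negative entry in each coordinate, which gives a simple criterion.

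**Observation 1.** *A vector is forced if, in some coordinate, it is the only vector of $A$ with a positive entry, or the only one with a negative entry.*

A *monotone circuit* is an acyclic digraph whose nodes are inputs, AND gates and OR gates. Each gate has two distinct predecessors. The output $\tau$ is a gate, and every node has a directed path to $\tau$. The size of the circuit is its number of nodes. A set $Y$ of inputs is a *true set* if $\tau$ evaluates to true when exactly the inputs in $Y$ are true.

In our reductions, $\varphi=C_1\wedge\dots\wedge C_m$ is a CNF formula on variables $x_1,\dots,x_v$ in which each clause has three distinct variables. Its number of satisfying assignments is $\#\varphi$. Deciding whether $\#\varphi>0$ is NP-complete, and computing $\#\varphi$ is #P-complete [18]. By the sparsification lemma [9], ETH implies that, for some $\varepsilon>0$, satisfiability of such formulas cannot be decided in time $O(2^{\varepsilon(v+m)})$.

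## 3 NP-hardness of Another Positive Basis

A direct encoding of a circuit by vectors faces two obstacles. A spanning set must generate all coordinates, including those of false nodes. Also, different ways of deriving the output must not give different positive bases. We handle the first by feeding the output back to every input, and the second by making all vectors of the gates forced.

For a set $T$ of one or two coordinates and a coordinate $h\notin T$, the *rule* $T\to h$ is the vector
$$e_h-\sum_{t\in T}e_t .$$
A *wire* from $u$ to $w$ consists of a new coordinate $z$, used nowhere else, and the two rules $\{u\}\to z$ and $\{z\}\to w$.

Given a monotone circuit, take one coordinate for each node and one extra coordinate $\sigma$. Let $F$ consist of the following vectors:

- the rule $\{u,w\}\to g$ for each AND gate $g$ with predecessors $u$ and $w$;
- a wire from $u$ to $g$ for each OR gate $g$ and each predecessor $u$ of $g$;
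- a wire from $\tau$ to $i$ for each input $i$;
- the rule $\{\tau\}\to\sigma$ and the vector $-e_\sigma$.

For $Y\subseteq I$ write $X_Y=F\cup\{e_i:i\in Y\}$, and let $A=X_I$. Then $A$ is in $\mathcal V(3,1)$, and both $n$ and $d$ are linear in the size of the circuit.

For example, take the circuit with inputs $a,b,c$ and gates $g=a\wedge b$ and $\tau=g\vee c$. Then $F$ consists of $e_g-e_a-e_b$, five wires, $e_\sigma-e_\tau$ and $-e_\sigma$. These are 13 vectors in dimension 11. The two positive bases are $F\cup\{e_a,e_b\}$ and $F\cup\{e_c\}$.

**Lemma 1.** *Every vector of $F$ is forced.*

*Proof.* We apply Observation 1. The rule of an AND gate $g$ is the only vector that is positive in coordinate $g$. The coordinate of a wire occurs only in the two rules of that wire, with opposite signs. Likewise, $\sigma$ occurs only in $e_\sigma-e_\tau$ and $-e_\sigma$. ∎

**Lemma 2.** *The set $X_Y$ is spanning if and only if $Y$ is a true set.*

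*Proof.* Suppose that $Y$ is a true set, and let $K=\operatorname{pos}(X_Y)$. If $T\to h$ is a rule of $F$ and $e_t\in K$ for all $t\in T$, then $e_h\in K$. By induction along the circuit, $e_u\in K$ for every node $u$ that is true under $Y$. In particular, $e_\tau\in K$. The wires leaving $\tau$ now give $e_i\in K$ for every input $i$. A second induction gives $e_u\in K$ for every node, and hence also for every wire coordinate and for $\sigma$.

It remains to generate the negative unit vectors. We have $-e_\sigma\in K$. If $T\to h$ is a rule of $F$ with $-e_h\in K$, then for each $t\in T$,
$$-e_t=\Big(e_h-\sum_{t'\in T}e_{t'}\Big)+(-e_h)+\sum_{t'\in T\setminus\{t\}}e_{t'}\in K .$$
Every coordinate leads to $\sigma$ through a sequence of rules, because every node has a path to $\tau$. Thus $-e_u\in K$ for every coordinate $u$, and $K=\mathbb R^d$.

Now suppose that $Y$ is not a true set. Let $D$ consist of the nodes that are true under $Y$ and the coordinates of the wires leaving those nodes. Neither $\tau$ nor $\sigma$ is in $D$. By construction, every rule $T\to h$ of $F$ with $T\subseteq D$ has $h\in D$.

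Set $y_u=0$ for $u\in D$ and $y_u=-1$ otherwise. The inner product of $y$ with a rule $T\to h$ is $0$ if $T\subseteq D$, and is at least $-1+1=0$ otherwise. Moreover, $\langle y,e_i\rangle=0$ for $i\in Y$, and $\langle y,-e_\sigma\rangle=1$. So $y$ is nonzero and has nonnegative inner product with all of $X_Y$, which is therefore not spanning. ∎

By Lemma 1, every spanning subset of $A$ has the form $X_Y$. By Lemma 2, the minimal ones correspond to the minimal true sets. This proves Theorem 2.

To deduce Theorem 1, we use a circuit with one evident minimal true set per variable, whose other minimal true sets are satisfying assignments. This device is classical; see Lawler, Lenstra and Rinnooy Kan [14] and Gurvich and Khachiyan [8]. Treat the $2v$ literals of $\varphi$ as independent inputs, and let
$$f_\varphi=\bigvee_{j=1}^{v}(x_j\wedge\bar x_j)\ \vee\ \Big(\bigwedge_{j=1}^{v}(x_j\vee\bar x_j)\wedge\bigwedge_{i=1}^{m}C_i\Big).$$
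This function has a monotone circuit of size $O(v+m)$.

**Lemma 3.** *The minimal true sets of $f_\varphi$ are the $v$ pairs $\{x_j,\bar x_j\}$ and the satisfying assignments of $\varphi$, viewed as sets of literals.*

*Proof.* Each pair is a true set. It is minimal because $v\ge2$, so no singleton is a true set. A set containing no pair is true exactly when it contains one literal of each variable and meets every clause, that is, when it is a satisfying assignment. Such a set is minimal, since its proper subsets contain no pair and miss a variable. ∎

*Proof of Theorem 1.* Apply Theorem 2 to $f_\varphi$, and let $\mathcal Z$ consist of the $v$ sets $X_{\{x_j,\bar x_j\}}$. By Lemma 3 these are positive bases, and
$$N=|\mathcal Z|+\#\varphi,\qquad n=O(v+m),\qquad |\mathcal Z|=O(n). \tag{1}$$
Hence another positive basis exists if and only if $\varphi$ is satisfiable. Membership in NP was shown in Section 2. ∎

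## 4 Hardness of Positive Basis Enumeration with two nonzero entries

With two nonzero entries, a single vector can no longer express a conjunction. We use cycles in a weighted digraph instead.

Let $D$ be a loopless digraph with arc weights in $\{-1,0,1\}$, and take one coordinate per vertex. Represent an arc $u\to w$ of weight $\omega$ by
$$e_w-2e_u\quad(\omega=-1),\qquad e_w-e_u\quad(\omega=0),\qquad 2e_w-e_u\quad(\omega=1).$$
In each case this is a positive multiple of $2^\omega e_w-e_u$. Let $A(D)$ be the set of these vectors. The next lemma is an instance of the familiar relation between cycles and inequalities in two variables [17].

**Lemma 4.** *Suppose that $D$ is strongly connected and has a directed cycle of negative weight. Then $A(D)$ is spanning if and only if $D$ has a directed cycle of positive weight.*

*Proof.* Let $K=\operatorname{pos}(A(D))$. The identity
$$(2^{\omega}e_z-e_u)+2^{\omega}(2^{\omega'}e_w-e_z)=2^{\omega+\omega'}e_w-e_u$$
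shows that a walk of weight $\omega$ from $u$ to $w$ gives $2^\omega e_w-e_u\in K$. So a positive cycle through $u$ gives $e_u\in K$, and a negative cycle through $u'$ gives $-e_{u'}\in K$. For any vertex $w$, a walk from $u$ to $w$ then gives $e_w\in K$, and a walk from $w$ to $u'$ gives $-e_w\in K$.

Conversely, suppose that there is no positive cycle. Then the maximum weight $\pi(w)$ of a walk ending at $w$ is finite. Every arc $u\to w$ of weight $\omega$ satisfies $\pi(w)\ge\pi(u)+\omega$. The nonzero vector defined by $y_w=-2^{-\pi(w)}$ therefore satisfies
$$\langle y,2^\omega e_w-e_u\rangle=2^{-\pi(u)}-2^{\omega-\pi(w)}\ge0$$
for every arc. Thus $A(D)$ is not spanning. ∎

We restate $\varphi$ in terms of $k=v+m$ disjoint groups $V_1,\dots,V_k$ of *options*. The group of a variable contains its two truth values. The group of a clause contains the seven assignments to its three variables that satisfy it. A *conflict* is a pair consisting of a clause option and a variable option that disagree on that variable. There are $21m$ conflicts. The sets that contain exactly one option from each group and no conflict are in bijection with the satisfying assignments of $\varphi$.

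As in the negative-cycle reduction of Khachiyan et al. [11], conflicts will give short cycles and satisfying assignments will give long ones. Here we also need the digraph to stay strongly connected for every choice of options.

Take vertices $c_0,\dots,c_k$, and two vertices $p_o,q_o$ for each option $o$. The *fixed* arcs are:

- $c_{j-1}\to p_o$ and $q_o\to c_j$, of weight $0$, for each $j$ and each $o\in V_j$;
- the *return arc* $c_k\to c_0$, of weight $1$;
- the *conflict arcs* $q_o\to p_{o'}$ and $q_{o'}\to p_o$, of weight $1$, for each conflict $\{o,o'\}$;
- a *bypass* $p_o\to q_o$, of weight $-3$, for each option $o$.

Each option $o$ also has an *optional* arc $p_o\to q_o$ of weight $0$. For a set $Y$ of options, let $D_Y$ consist of the fixed arcs and the optional arcs of $Y$. Because of the bypasses, $D_Y$ is always strongly connected and has a cycle of weight $1-3k<0$.

**Lemma 5.** *The digraph $D_Y$ has a positive cycle if and only if $Y$ contains a conflict or meets every group.*

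*Proof.* A conflict $\{o,o'\}\subseteq Y$ gives the cycle $p_o\to q_o\to p_{o'}\to q_{o'}\to p_o$ of weight $2$. If $Y$ meets every group, there is a cycle of weight $1$ through $c_0,\dots,c_k$.

Conversely, suppose that $Y$ contains no conflict, and let $C$ be a positive cycle with $b$ bypasses. The only arcs that enter $q_o$ or leave $p_o$ are the arcs from $p_o$ to $q_o$. A conflict arc $q_o\to p_{o'}$ on $C$ is therefore preceded by an arc $p_o\to q_o$ and followed by an arc $p_{o'}\to q_{o'}$. Since $\{o,o'\}\not\subseteq Y$, at least one of these is a bypass.

Each bypass has two neighbouring arcs on $C$, so $C$ has at most $2b$ conflict arcs. Its weight is thus at most $1+2b-3b$. Positivity forces $b=0$, so $C$ has no conflict arcs and contains the return arc. It then passes through an optional arc of every group. ∎

*Proof of Theorem 3.* Replace each fixed arc by a path of three arcs through two new vertices, with weights in $\{-1,0,1\}$ that sum to its original weight. This preserves strong connectivity and the weights of cycles. Let $A$ consist of the vectors of all resulting arcs, including the optional ones. These vectors are distinct, and $A$ is in $\mathcal V(2,2)$.

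Every new vertex has one entering and one leaving arc. By Observation 1, all vectors on the subdivided arcs are forced. By Lemmas 4 and 5, the positive bases therefore correspond to the minimal sets $Y$ that contain a conflict or meet every group. Since $k\ge2$, these are the conflicts themselves and the conflict-free sets with exactly one option per group.

Let $\mathcal Z$ consist of the $21m$ positive bases given by conflicts. Then (1) holds again, and the theorem follows. ∎

We can now derive the lower bounds of Section 1.2. On every hard class, one of our two reductions satisfies (1). Proposition 8 with $\delta=0$ gives the negative part of Corollary 5. For sufficiently small $\delta>0$, it turns an enumeration algorithm with running time $2^{\delta n}\mathrm{poly}(\|A\|+N)$ into a satisfiability algorithm with running time $O(2^{\varepsilon(v+m)})$. This gives Corollary 6. The argument uses the time bound only on unsatisfiable formulas, for which $N=O(n)$.

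For Corollary 7, take $z=|\mathcal Z|$, as in the assessment reduction of [4]. Then $N>z$ if and only if $\varphi$ is satisfiable, and $\#\varphi=N-z$.

## 5 Positive results for bidirected vectors

In this section all vectors of $A$ are bidirected. The algorithm removes one vector from a known positive basis and looks for a new way to replace it. This outer step is standard [2, 16]. The main work is to find such a replacement in polynomial time.

Call the $2d$ vectors $\pm e_1,\dots,\pm e_d$ *literals*. A bidirected vector is a positive multiple of $q-p$ for distinct literals $p,q$, with $p=-q$ if it has one nonzero entry. We let it label the two *twin* arcs $p\to q$ and $-q\to-p$, which coincide if $p=-q$. For $X\subseteq A$, let $G(X)$ be the digraph on the literals formed by the arcs labelled by $X$. This is the implication graph construction of [1].

Every walk from $p$ to $q$ has a twin walk from $-q$ to $-p$ with the same labels. Also, a walk from $p$ to $q$ in $G(X)$ shows that $q-p\in\operatorname{pos}(X)$.

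### 5.1 Replacing one vector

Fix a set $F\subseteq A$ and a positive multiple $x$ of $\beta-\alpha$, where $\alpha\ne\beta$ are literals. Put
$$(\rho_1,\sigma_1)=(\alpha,\beta),\qquad(\rho_2,\sigma_2)=(-\beta,-\alpha).$$
For $i\in\{1,2\}$, an *$i$-walk* is a walk in $G(A)$ that starts at $\rho_i$; it may be empty. It is *complete* if it ends at $\sigma_i$ or $-\rho_i$. For a walk $W$, let $\lambda(W)$ be the set of its labels outside $F$.

A set $Y\subseteq A\setminus F$ is *$i$-good* if $G(F\cup Y)$ contains a complete $i$-walk. It is *good* if it is both $1$-good and $2$-good.

**Lemma 6.** *A set $Y\subseteq A\setminus F$ is good if and only if $x\in\operatorname{pos}(F\cup Y)$.*

*Proof.* Suppose that $Y$ is good. If one of its two complete walks runs from $\rho_i$ to $\sigma_i$, it gives $\sigma_i-\rho_i=\beta-\alpha$. Otherwise the two walks give $-2\alpha$ and $2\beta$. In both cases $x\in\operatorname{pos}(F\cup Y)$.

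Suppose that $Y$ is not $i$-good, and let $R$ be the set of literals reachable from $\rho_i$ in $G(F\cup Y)$. Then $\sigma_i\notin R$. Also $R\cap(-R)=\emptyset$: a walk from $\rho_i$ to $\gamma$, followed by the twin of a walk from $\rho_i$ to $-\gamma$, would end at $-\rho_i$.

Let $y=\sum_{\gamma\in R}\gamma$. Its inner product with a literal is $1$ on $R$, is $-1$ on $-R$, and is $0$ elsewhere. Consider an arc $p\to q$ of $G(F\cup Y)$. If $p\in R$, then $q\in R$. If $q\in-R$, the twin arc shows that $p\in-R$. In all other cases $\langle y,p\rangle\le0\le\langle y,q\rangle$. So $y$ has nonnegative inner product with all of $F\cup Y$. But $\langle y,\beta-\alpha\rangle=\langle y,\sigma_i-\rho_i\rangle<0$, and thus $x\notin\operatorname{pos}(F\cup Y)$. ∎

For the next two lemmas, fix a minimal good set $Y$. Call $b\in Y$ *$i$-critical* if $Y\setminus\{b\}$ is not $i$-good. Every element of $Y$ is $1$-critical or $2$-critical, possibly both.

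The first lemma allows us to describe a union of many walks by only two of them.

**Lemma 7.** *Let $S_0\subseteq Y$, and let $\mathcal W$ be a finite family of $i$-walks in $G(F\cup Y)$. Put*
$$S=S_0\cup\bigcup_{W\in\mathcal W}\lambda(W).$$
*If every element of $S\setminus S_0$ is $i$-critical, then $S$ is the union of $S_0$ and at most two of the sets $\lambda(W)$.*

*Proof.* Take a minimal subfamily $W_1,\dots,W_t$ that gives the same union $S$, and suppose that $t\ge3$. Each $W_j$ has a label $b_j\in S\setminus S_0$ that occurs on none of the other chosen walks. Let $Y'=Y\setminus\{b_1,\dots,b_t\}$, and let $R$ be the set reachable from $\rho_i$ in $G(F\cup Y')$.

The part of $W_j$ before its first arc labelled $b_j$ lies in $G(F\cup Y')$. That arc therefore has its tail in $R$, and its twin has its head in $-R$. Thus every arc labelled by some $b_j$ has its tail in $R$ or its head in $-R$.

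Since $Y$ is $i$-good, $G(F\cup Y)$ contains a walk from $R$ to $(-R)\cup\{\sigma_i\}$. Let $P$ be a shortest one. Only the first arc of $P$ can have its tail in $R$, and only the last can have its head in $-R$. So $P$ uses at most two of the labels $b_j$.

Within $G(F\cup Y')$ we can walk from $\rho_i$ to the start of $P$. If $P$ ends in $-R$, a twin walk in the same digraph continues from there to $-\rho_i$. We obtain a complete $i$-walk in $G(F\cup Y)$ that avoids some $b_j$. This contradicts the assumption that $b_j$ is $i$-critical. ∎

A $1$-walk may use labels that are not $1$-critical, and then Lemma 7 does not apply. The next lemma shows that in this situation we can switch to $2$-walks.

**Lemma 8.** *Let $W$ be a $1$-walk in $G(F\cup Y)$ that is complete or has a $2$-critical label. Then every element of $Y\setminus\lambda(W)$ is $2$-critical.*

*Proof.* Let $b\in Y\setminus\lambda(W)$, and suppose that $Y'=Y\setminus\{b\}$ is $2$-good. We show that $Y'$ is also $1$-good, contrary to the minimality of $Y$.

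The walk $W$ lies in $G(F\cup Y')$, so we are done if it is complete. Otherwise $W$ has an arc $p\to q$ with a $2$-critical label $c$. Let $P$ be a complete $2$-walk in $G(F\cup Y')$. If $P$ ends at $-\alpha$, its twin runs from $\alpha$ to $\beta$, and we are done.

In the remaining case, both $P$ and its twin run from $-\beta$ to $\beta$. Since $c$ is $2$-critical, $P$ uses the label $c$. So $P$ or its twin passes through $p$. Follow $W$ from $\alpha$ to $p$, and then that walk from $p$ to $\beta$. This is a complete $1$-walk in $G(F\cup Y')$. ∎

**Lemma 9.** *Given a nonempty family $\mathcal K$ of good sets, one can find a good set that contains no member of $\mathcal K$, or report that none exists, in time polynomial in $\|A\|+|\mathcal K|$.*

*Proof.* For each $K\in\mathcal K$ and $i\in\{1,2\}$, fix a complete $i$-walk $W_i(K)$ in $G(F\cup K)$ without repeated vertices. Let $\mathcal W_i$ be the family of all prefixes of the walks $W_i(K)$, including the empty prefix and the walks themselves. Then $|\mathcal W_i|\le2d|\mathcal K|$.

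For $S\subseteq A\setminus F$, define $B_i(S)$ as follows. For each $K\in\mathcal K$, put into $B_i(S)$ the first label of $W_i(K)$ outside $F\cup S$, if there is one. We run the following procedure.

> **Algorithm 1.** For every triple $W,W',W''\in\mathcal W_1\cup\mathcal W_2$, with repetitions allowed:
>
> 1. Set $S=\lambda(W)\cup\lambda(W')\cup\lambda(W'')$.
> 2. Form the three candidates $S$, $A\setminus(F\cup B_1(S))$ and $A\setminus(F\cup B_2(S))$.
> 3. If a candidate is good and contains no member of $\mathcal K$, return it.
>
> If no candidate is returned, report that none exists.

There are $O(d^3|\mathcal K|^3)$ candidates. Each is tested by two graph searches and $|\mathcal K|$ inclusion tests, and any returned set is correct.

Suppose that some good set contains no member of $\mathcal K$, and let $Y$ be a minimal good subset of it. Write $\mathcal W_i(Y)=\{W\in\mathcal W_i:\lambda(W)\subseteq Y\}$. We claim that the algorithm considers a set $S\subseteq Y$ such that, for some $i$,

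- (a) $\lambda(W)\subseteq S$ for every $W\in\mathcal W_i(Y)$;
- (b) if $\mathcal W_i(Y)$ contains a complete walk, then $S=Y$.

*Case 1: no walk of $\mathcal W_1(Y)$ is complete or has a $2$-critical label.* Let $i=1$, and let $S$ be the union of $\lambda(W)$ over $W\in\mathcal W_1(Y)$. All elements of $S$ are $1$-critical. By Lemma 7 with $S_0=\emptyset$, two walks suffice to give $S$. Property (a) holds by definition, and (b) is vacuous.

*Case 2: some $W_0\in\mathcal W_1(Y)$ is complete or has a $2$-critical label.* Let $i=2$, and let $S$ be the union of $\lambda(W_0)$ and all $\lambda(W)$ with $W\in\mathcal W_2(Y)$. By Lemma 8, all elements of $Y\setminus\lambda(W_0)$ are $2$-critical. By Lemma 7 with $S_0=\lambda(W_0)$, three walks suffice to give $S$. Again (a) holds by definition. If $\mathcal W_2(Y)$ contains a complete walk, then $S$ is $2$-good and so contains every $2$-critical element. As it also contains $\lambda(W_0)$, it equals $Y$. This proves the claim.

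If $S=Y$, the candidate $S$ succeeds. Otherwise, by (b), no $W_i(K)$ belongs to $\mathcal W_i(Y)$. Since $S\subseteq Y$, each $W_i(K)$ has a first label $b_K$ outside $F\cup S$, and $b_K\in K$.

We have $b_K\notin Y$. Otherwise the prefix of $W_i(K)$ ending with its first arc labelled $b_K$ would belong to $\mathcal W_i(Y)$, and (a) would give $b_K\in S$. Thus $B_i(S)$ is disjoint from $Y$ and meets every member of $\mathcal K$. The candidate $A\setminus(F\cup B_i(S))$ contains $Y$, so it is good, and it contains no member of $\mathcal K$. ∎

### 5.2 Finding another positive basis

*Proof of Theorem 4.* If $\mathcal Z$ is empty, test whether $A$ is spanning and, if so, extract a positive basis.

Otherwise, for each $X\in\mathcal Z$ and each $x\in X$, put $F=X\setminus\{x\}$. Since $X$ is spanning, a set $F\cup Y$ is spanning if and only if $x\in\operatorname{pos}(F\cup Y)$. By Lemma 6, this holds if and only if $Y$ is good. Apply Lemma 9 to the family of good sets
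$$\mathcal K=\{X'\setminus F:X'\in\mathcal Z\}.$$
If it returns $Y$, then $F\cup Y$ is spanning and contains no member of $\mathcal Z$. Any positive basis extracted from it is new. There are at most $n|\mathcal Z|$ calls, so the total time is polynomial.

It remains to show that some call succeeds whenever there is a positive basis $X^*\notin\mathcal Z$. Choose $X\in\mathcal Z$ minimizing $|X\setminus X^*|$. Distinct positive bases are incomparable, so there is some $x\in X\setminus X^*$. Let $F=X\setminus\{x\}$. A member $X'$ of $\mathcal Z$ contained in $F\cup X^*$ would satisfy
$$X'\setminus X^*\subseteq(X\setminus X^*)\setminus\{x\},$$
contrary to the choice of $X$. Hence $X^*\setminus F$ is a good set containing no member of $\mathcal K$, and the call for $(X,x)$ succeeds. ∎

Repeated application of Theorem 4 gives the positive part of Corollary 5. Stopping after $z+1$ solutions solves assessment in polynomial time.

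To complete Table 1, we check that counting remains hard on $\mathcal V(2,1)$. Counting the simple paths between two vertices $r$ and $t$ of a digraph is #P-complete [18]. Add a two-arc path from each vertex $u\ne r$ to $r$, and from $t$ to each vertex $u\ne t$, each with its own new middle vertex. Represent every arc $u\to w$ by $e_w-e_u$, and delete the coordinate of $r$.

A set of these vectors is spanning exactly when the conditions $y_r=0$ and $y_w\ge y_u$ on its arcs force $y=0$. This holds exactly when its arcs strongly connect all vertices. The added arcs are forced, and in their presence strong connectivity is equivalent to having a path of original arcs from $r$ to $t$. The positive bases therefore correspond to the simple paths from $r$ to $t$.

## 6 Conclusion

Generating the bodies of a point set is NP-hard, and under ETH it requires exponential time even on instances with linearly many solutions. For integer vectors, our results determine the complexity for every bound on the number and magnitude of the nonzero entries. Bidirected vectors allow incremental polynomial time, while a third nonzero entry or an entry of magnitude two makes the problem hard.

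Our reductions do not bound the number of simplices, so they do not settle vertex enumeration for polytopes. Two further questions concern positive bases themselves. Can they be listed in output-polynomial time when the vectors are the columns of a totally unimodular matrix? And can the bound $n^{2d}\,\mathrm{poly}(\|A\|)$, obtained by trying all sets of at most $2d$ vectors, be improved to $g(d)\,\mathrm{poly}(\|A\|+N)$ for some function $g$?

## References

[1] B. Aspvall, M. F. Plass, and R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters*, 8(3):121–123, 1979.

[2] E. Boros, K. Elbassioni, V. Gurvich, and L. Khachiyan. Enumerating minimal dicuts and strongly connected subgraphs and related geometric problems. In *IPCO 2004*, LNCS 3064, pages 152–162, 2004.

[3] E. Boros, K. Elbassioni, V. Gurvich, and K. Makino. Generating vertices of polyhedra and related problems of monotone generation. Technical Report METR 2007-35, University of Tokyo, 2007.

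[4] G. Buzzega, A. Conte, Y. Kobayashi, K. Kurita, and G. Punzi. The complexity of maximal common subsequence enumeration. *Proceedings of the ACM on Management of Data*, 3(2), Article 115, 2025.

[5] A. R. Conn, K. Scheinberg, and L. N. Vicente. *Introduction to Derivative-Free Optimization*. SIAM, 2009.

[6] C. Davis. Theory of positive linear dependence. *American Journal of Mathematics*, 76(4):733–746, 1954.

[7] M. L. Fredman and L. Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. *Journal of Algorithms*, 21(3):618–628, 1996.

[8] V. Gurvich and L. Khachiyan. On generating the irredundant conjunctive and disjunctive normal forms of monotone Boolean functions. *Discrete Applied Mathematics*, 96–97:363–373, 1999.

[9] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63(4):512–530, 2001.

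[10] D. S. Johnson, M. Yannakakis, and C. H. Papadimitriou. On generating all maximal independent sets. *Information Processing Letters*, 27(3):119–123, 1988.

[11] L. Khachiyan, E. Boros, K. Borys, K. Elbassioni, and V. Gurvich. Generating all vertices of a polyhedron is hard. *Discrete & Computational Geometry*, 39:174–190, 2008.

[12] L. Khachiyan, E. Boros, K. Elbassioni, and V. Gurvich. On enumerating minimal dicuts and strongly connected subgraphs. *Algorithmica*, 50(1):159–172, 2008.

[13] Y. Kobayashi, K. Kurita, and K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.

[14] E. L. Lawler, J. K. Lenstra, and A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM Journal on Computing*, 9(3):558–565, 1980.

[15] B. Mishra, J. T. Schwartz, and M. Sharir. On the existence and synthesis of multifinger positive grips. *Algorithmica*, 2:541–558, 1987.

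[16] B. Schwikowski and E. Speckenmeyer. On enumerating all minimal solutions of feedback problems. *Discrete Applied Mathematics*, 117:253–265, 2002.

[17] R. Shostak. Deciding linear inequalities by computing loop residues. *Journal of the ACM*, 28(4):769–779, 1981.

[18] L. G. Valiant. The complexity of enumeration and reliability problems. *SIAM Journal on Computing*, 8(3):410–421, 1979.
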